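\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sha}{\mathrm{Sha}}

\begin{document}

\title[Cyclic gradings over local fields and number fields]{Cyclic gradings on central simple Lie algebras\\ over local fields and number fields}
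\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B70; Secondary 11E72, 17B67, 20G30}

\keywords{Graded algebra, simple Lie algebra, Kac diagram, number field, Hasse principle}


\begin{abstract}
We classify up to isomorphism the $\ZZ_n$-graded central simple Lie algebras of all types over fields of characteristic $0$, and we prove a Hasse principle for them. A central simple Lie algebra over a number field has a $\ZZ_n$-grading of a prescribed geometric type as soon as all its completions do, unless it is a special unitary algebra of even degree and $4$ divides $n$. We show that the principle can fail in the excluded case, and also for noncyclic groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cL$ be a finite-dimensional central simple Lie algebra over a field $F$ of characteristic $0$, and let $G$ be an abelian group, written additively. A \emph{$G$-grading} on $\cL$ is a decomposition $\Gamma:\cL=\bigoplus_{g\in G}\cL_g$ with $[\cL_g,\cL_h]\subseteq\cL_{g+h}$. Isomorphisms of graded algebras are required to preserve degrees.

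The theory over algebraically closed fields is presented in \cite{EK13}. Its prototype is Kac's description of the gradings by cyclic groups in terms of labeled affine Dynkin diagrams \cite[Chapter 8]{Kac}, recently extended to prime characteristic in \cite{KY}. Over $\RR$, the $G$-gradings on classical Lie algebras were classified in \cite{BKR}, with $G_2$ and $D_4$ treated in \cite{EK18} and fine gradings in \cite{EKR}. Over more general fields there are Helminck's study of involutions \cite{He} and the work on forms of affine Kac--Moody algebras \cite{BBBR,CGP}. We know of no general result that tells which gradings a given simple Lie algebra over a $p$-adic field or a number field actually has.

To make the question precise, call an orbit $X$ of the group of inner automorphisms of $\cL\otimes\bar F$ on its $G$-gradings a \emph{type}. Call $X$ \emph{rational} if it is stable under the Galois group. A grading on $\cL$ is \emph{of type $X$} if its scalar extension lies in $X$. When $G=\ZZ_n$ and $\cL\otimes\bar F$ has no outer automorphisms, a type is just a Kac diagram. Now let $F=k$ be a number field, and suppose that every completion $\cL\otimes k_v$ has a grading of the rational type $X$. Does $\cL$ have one?

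Our main result (Theorem \ref{th:HP}) is that it does whenever the finite subgroups of $G$ are cyclic, with one possible exception: $\cL$ is of type ${}^2A_r$ with $r$ odd, and $G$ has an element of order $4$. Moreover, the gradings at the real places, which for classical algebras are the ones listed in \cite{BKR}, can be prescribed arbitrarily. Two classical theorems are special cases:
\begin{itemize}
\item for $G=\ZZ$, Harder's Hasse principle for parabolic subgroups \cite{Ha};
\item for the principal $\ZZ_n$-grading of $\mathfrak{sl}_n$, the Albert--Brauer--Hasse--Noether theorem that central division algebras over number fields are cyclic.
\end{itemize}
For $G=\ZZ_2$ we obtain a Hasse principle for all symmetric pairs. Neither hypothesis can be dropped (Theorem \ref{th:counter} and Remark \ref{rem:noncyclic}).

The gradings of a given type form a homogeneous space whose stabilizers are usually disconnected, so Borovoi's theory \cite{Bo93} does not apply to it directly. We first choose a Galois action on the Kac diagram, which removes the component group. We then use the freedom in this choice, at one auxiliary place, to kill the remaining obstruction. This use of an extra place is modeled on Serre's proof of the existence theorem for Hilbert symbols \cite[III.2.2]{Se}. The closest analogue of our problem is the embedding problem for maximal tori \cite{PrR,BLP}, where the Hasse principle also fails in certain cases.

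Here is how the text is arranged. Section \ref{se:class} extends Kac's classification to arbitrary fields of characteristic $0$ (Theorem \ref{th:class}) and specializes it to local fields and number fields. Section \ref{se:obs} gives, for any $G$, a necessary and sufficient condition for the existence of a grading of a given type (Theorem \ref{th:crit}). Section \ref{se:HP} proves the Hasse principle and makes the local conditions explicit for inner gradings. Section \ref{se:counter} contains the counterexamples. For groups with noncyclic torsion, and in the exceptional unitary case, Theorem \ref{th:crit} is the best criterion we have: we do not determine all the types for which the principle fails.

We write $\Gal_F=\Gal(\bar F/F)$, and $\Gal_v$ for a decomposition group at a place $v$ of $k$. The character group of a group $M$ of multiplicative type is $\widehat M$. For a Galois module $B$, the group $\Sha^i(k,B)$ consists of the classes in $H^i(k,B)$ that vanish at every place.

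\section{Cyclic gradings over an arbitrary field}\label{se:class}

\subsection{Kac diagrams}

Let $\cD$ be an affine Dynkin diagram of type $X_N^{(e)}$, $e\in\{1,2,3\}$. We use the notation of \cite{Kac}: the set of nodes is $I$, the Cartan matrix is $(a_{ij})$, the marks and comarks are $a_i$ and $a_i^\vee$, and $\delta=\sum a_i\alpha_i$. A \emph{Kac diagram of period $n$} is a pair $(\cD,s)$ with $s\in\ZZ_{\ge0}^I$ and $e\sum a_is_i=n$. Put
\[
J=\{i\mid s_i=0\},\qquad I'=I\setminus J,\qquad \Sigma=\{\gamma\in\Aut(\cD)\mid s\gamma=s\}.
\]
Let $\fg$ be the derived Kac--Moody algebra of $\cD$ over $\QQ$, modulo its center. It is $\ZZ$-graded by giving the Chevalley generators $e_i$ and $f_i$ the degrees $s_i$ and $-s_i$.

A $\ZZ_n$-graded central simple algebra $\cL$ has the $\ZZ$-graded \emph{loop algebra} $\bigoplus_{j\in\ZZ}\cL_{j\bmod n}\otimes u^j$. Its centroid is $F[t^{\pm1}]$ with $t=u^n$, and $\cL$ is recovered as the quotient modulo $t-1$ (see \cite{ABFP}). Kac's theorem \cite[Theorems 7.4, 8.3, 8.5 and 8.6]{Kac} says that, over $\bar F$, the loop algebra is isomorphic to $\fg\otimes\bar F$ for a unique Kac diagram of period $n$, and that all Kac diagrams occur. The number $e$ is the order of the image of the grading homomorphism $\rho:\mu_n\to\Aut(\cL)$ in $\Out(\cL)$. The grading is \emph{inner} if $e=1$ and \emph{outer} otherwise.

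Let $\bK$ be the group of automorphisms of $\fg$ generated by the torus with character lattice $\bigoplus_{i\in I}\ZZ\alpha_i$ and by the root subgroups of $\pm\alpha_j$, $j\in J$. It is split, connected and reductive, and its center has character lattice $\ZZ^{I'}$.

\begin{lemma}\label{lem:aut}
The group of automorphisms of the $\ZZ$-graded algebra $\fg$ is $\bK\rtimes\Sigma$. It acts on the line spanned by $t$ through a character $\vartheta$ whose restriction to $\bK$ is $e\delta$.
\end{lemma}

\begin{proof}
Work over $\bar\QQ$. After composing with an element of $\bK$, a graded automorphism preserves the standard Cartan and Borel subalgebras of the reductive algebra $\fg_0$. The root spaces of $\fg$ are determined by this Cartan subalgebra and the degree. The positive ones are those of positive degree and those in the Borel subalgebra. Hence the automorphism permutes the simple root spaces, so it is the product of an element of the torus and an element of $\Sigma$. Finally, the weight of $t$ is a multiple of $\delta$, and it has degree $n$.
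\end{proof}

For $e=1$, the $\alpha_i$ can be viewed as roots of $\cL\otimes\bar F$. This gives an epimorphism $\Aut(\cD)\to\Out(\cL)$. Its kernel $\Omega$ is the fundamental group of the adjoint group.

\begin{lemma}\label{lem:stab}
Let $H$ be the group of inner automorphisms of $\cL\otimes\bar F$ that preserve a $\ZZ_n$-grading with Kac diagram $(\cD,s)$. Then $H^\circ$ is the kernel of $\delta$ on $\bK$, and $\pi:=H/H^\circ$ embeds in $\Sigma$. If $e=1$ then $\pi=\Sigma\cap\Omega$. If $e>1$ then $|\pi|\le2$, and $\pi=1$ unless $\cD$ is $A_{2l-1}^{(2)}$ or $D_{l+1}^{(2)}$.
\end{lemma}

\begin{proof}
The automorphism group of the graded algebra is $\ker\vartheta$. It maps onto $\Sigma$, because $\vartheta$ is surjective on $\bK$. Since $\delta(\rho(\zeta))=\zeta^{n/e}$, the kernel of this map is $\ker(\delta)\rho(\mu_n)$. The group $\ker\delta$ is connected, because $\delta$ is primitive, and $\rho(\zeta)$ is inner only if $\zeta^{n/e}=1$. This proves all but the last assertion, which is read off the list of twisted diagrams.
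\end{proof}

The proof of Lemma \ref{lem:aut} also shows that a semilinear automorphism preserving the grading induces an element of $\Sigma$. Its action on the characters of $H^\circ$ is given by this permutation of the $\alpha_i$.

\subsection{The classification theorem}

A continuous homomorphism $\xi:\Gal_F\to\Sigma$ defines twisted forms $\fg_\xi$ and $\bK_\xi$, the latter being quasi-split. Let $F_i$ be the fixed field of the stabilizer of the node $i$. The center of $\bK_\xi$ is the product of the tori $R_{F_i/F}\mathbb{G}_m$ over the orbits in $I'$. So we have connecting maps
\[
\partial_i:H^1(F,\bK_\xi^{\mathrm{ad}})\to\Br(F_i),\qquad i\in I'.
\]
By Hilbert's Theorem 90, $H^1(F,\bK_\xi)$ is identified with the set of classes $\eta$ killed by all $\partial_i$. Let $\fg(\xi,\eta)$ be the twist of $\fg_\xi$ by such a class.

\begin{theorem}\label{th:class}
The $\ZZ_n$-graded central simple Lie algebras over $F$ with Kac diagram $(\cD,s)$ are, up to isomorphism, the algebras
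\[
\cL(\xi,\eta,t):=\fg(\xi,\eta)/(t-1)\fg(\xi,\eta).
\]
Here $\xi:\Gal_F\to\Sigma$ is arbitrary, $\eta\in H^1(F,\bK_\xi^{\mathrm{ad}})$ satisfies $\partial_i\eta=0$ for all $i\in I'$, and $t$ is a nonzero element of the one-dimensional space of centroid elements of degree $n$. Two of these algebras are isomorphic if and only if their pairs $(\xi,\eta)$ are conjugate under $\Sigma$ and, once the two forms of $\fg$ are identified, the ratio of their elements $t$ is the value of $\vartheta$ on a graded automorphism defined over $F$.
\end{theorem}

\begin{proof}
The loop construction and the quotient modulo $t-1$ are mutually inverse. They identify our graded algebras with the pairs consisting of a graded $F$-form of $\fg$ and an element $t$. As $\fg$ is generated by finitely many finite-dimensional components, Galois descent applies. By Lemma \ref{lem:aut}, the forms of $\fg$ are classified by $H^1(F,\bK\rtimes\Sigma)$, which is the set of pairs $(\xi,\eta)$ modulo $\Sigma$.
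\end{proof}

Thus the invariants are a Galois action on the diagram, an inner form of the semisimple part of $\cL_0$, and a scalar. Over arithmetic fields they can be abelianized. Let $\bH_\xi\subseteq\bK_\xi$ be the kernel of $\delta$. Its algebraic fundamental group is
\[
\Pi=\Big\{y\in\ZZ^I\Bigm|\sum a_iy_i=0\Big\}\Big/\big\langle(a_{ji})_{i\in I}\mid j\in J\big\rangle,
\]
with $\Gal_F$ permuting the coordinates through $\xi$.

\begin{corollary}\label{cor:class}
Fix an element $t_\xi$ for each $\xi$. Every graded algebra with Kac diagram $(\cD,s)$ is the twist of some $\cL(\xi,1,bt_\xi)$, with $b\in F^\times$ taken modulo $e$-th powers, by a class in $H^1(F,\bH_\xi)$. This class is unique up to the action of the finite group $\pi_0(\Aut\,\cL(\xi,1,bt_\xi))(F)$. Furthermore:
\begin{itemize}
\item if $F$ is a nonarchimedean local field, $H^1(F,\bH_\xi)$ is the torsion subgroup of the coinvariants $\Pi_{\Gal_F}$;
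\item if $F$ is a number field, $H^1(F,\bH_\xi)$ is the fiber product of the abelian group $H^1_{\mathrm{ab}}(F,\bH_\xi)$ and $\prod_{v\text{ real}}H^1(F_v,\bH_\xi)$ over $\prod_{v\text{ real}}H^1_{\mathrm{ab}}(F_v,\bH_\xi)$.
\end{itemize}
\end{corollary}

\begin{proof}
The component group of $\ker\vartheta$ is an extension of $\Sigma$ by $\mu_e$. Multiplying $t$ by $b$ twists the algebra by the Kummer cocycle of $b^{\pm1}$ in the central subgroup $\rho(\mu_n)$. This changes the torsor of components by the class of $b^{\pm1}$ in $H^1(F,\mu_e)$. So every torsor under the component group comes from some $\cL(\xi,1,bt_\xi)$, and the first two assertions follow from the exact cohomology sequence. The last two are theorems of Kottwitz \cite[Theorem 1.2]{Ko} and Borovoi \cite[\S5]{Bo98}.
\end{proof}

For example, the $\ZZ_5$-grading of $E_8$ with $\cL_0$ of type $A_4+A_4$ has $\Sigma=1$ and $\Pi=\ZZ_5$. So it has exactly five forms over any $p$-adic field.

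\section{Existence of gradings of a given type}\label{se:obs}

Theorem \ref{th:class} does not say which graded algebras have a given underlying Lie algebra. We now turn to this question. In this section $G$ is arbitrary.

\subsection{Results from Galois cohomology}

Let $k$ be a number field and $M$ a $k$-group of multiplicative type. We will use the following facts. For (F1)--(F3), see \cite[Chapter I]{Mi} and \cite[\S\S1--2]{Sa}.

\begin{enumerate}
\item[(F1)] At a finite place $v$, a class $c\in H^2(k_v,M)$ is zero if and only if $m_*c=0$ in $\Br(k_v)$ for all $m\in\widehat M$ fixed by $\Gal_v$. The groups $\Sha^2(k,M)$ and $\Sha^1(k,\widehat M)$ are dual to each other.
\item[(F2)] Let $\Gal_k$ act on $\widehat M$ through a finite quotient $\Delta$. A class in $H^1(k,\widehat M)$ that vanishes at almost all places comes from a class in $H^1(\Delta,\widehat M)$ that vanishes on every cyclic subgroup. If $M$ is finite and all such classes are zero, then $H^1(k,M)\to\prod_{v\in S}H^1(k_v,M)$ is onto for every finite set $S$.
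\item[(F3)] The map $H^1(k,M)\to\prod_{v\text{ real}}H^1(k_v,M)$ is always onto.
\item[(F4)] Let $Y$ be a homogeneous space of a semisimple simply connected group, with connected semisimple geometric stabilizer. Over a nonarchimedean local field, $Y$ has a rational point. Over $k$, it has one if it has points at all real places \cite[\S7]{Bo93}.
\item[(F5)] For a connected $k$-group $\bH$, the map $H^1(k,\bH)\to\prod_{v\text{ real}}H^1(k_v,\bH)$ is onto. It is bijective if $\bH$ is semisimple and simply connected \cite[Chapter 6]{PR}.
\item[(F6)] Let $\Phi$ be the root system of a quasi-split semisimple group over $F$. Any continuous homomorphism $\Gal_F\to\Aut(\Phi)$ that lifts the action on the Dynkin diagram is, up to conjugation by the Weyl group, the Galois action on the roots of some maximal $F$-torus \cite{Gi,Ra}.
\end{enumerate}

\subsection{The obstruction}

Let $\bG$ be the adjoint group of $\cL$, let $\tilde\bG$ be its simply connected cover, and let $\bZ$ be the center of $\tilde\bG$. The group $\cS=\tilde\bG(\bar F)\rtimes\Gal_F$ acts on $\cL\otimes\bar F$ by semilinear automorphisms, and hence on its $G$-gradings.

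Fix a rational type $X$ and a grading $\Gamma_0\in X$. Let $E$ be the stabilizer of $\Gamma_0$ in $\cS$, and let $H$ be its stabilizer in $\bG(\bar F)$. The group $H$ is reductive, being the centralizer of a diagonalizable group. Let $\tilde H$ be the preimage of $H^\circ$ in $\tilde\bG(\bar F)$, and put $\pi=H/H^\circ$ and $\bar E=E/\tilde H$. Since $X$ is rational, we have an exact sequence
\[
1\longrightarrow\pi\longrightarrow\bar E\longrightarrow\Gal_F\longrightarrow1.
\]
By a \emph{section} we mean a continuous homomorphism $\xi:\Gal_F\to\bar E$ that splits this sequence. A grading of type $X$ on $\cL$ is a Galois-fixed point $g\Gamma_0$. It yields the splitting $\sigma\mapsto g^{-1}\sigma g$ of $E$, and hence a section, which is well defined up to conjugation by $\pi$.

Given a section $\xi$, let $E_\xi\subseteq E$ be the preimage of $\xi(\Gal_F)$. The coset space $Y_\xi=\cS/E_\xi$ is a homogeneous space of $\tilde\bG$ defined over $F$. The images in $X$ of its rational points are exactly the gradings with section $\xi$. The derived group $H'$ of $\tilde H$ is connected and semisimple, and $M=\tilde H/H'$ is of multiplicative type. The extension
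\[
1\longrightarrow M\longrightarrow E_\xi/H'\longrightarrow\Gal_F\longrightarrow1
\]
gives $M$ an $F$-structure $M_\xi$ and defines a class $c(\xi)\in H^2(F,M_\xi)$. This is the abelianized Springer class of \cite{Bo93}. It vanishes if a grading with section $\xi$ exists.

\begin{theorem}\label{th:crit}
Let $\xi$ be a section with $c(\xi)=0$.
\begin{enumerate}
\item[(a)] If $F$ is a nonarchimedean local field, then $\cL$ has a grading of type $X$ with section $\xi$.
\item[(b)] Let $F=k$ be a number field. Suppose that, for each real place $v$, we are given a grading $\Gamma_v$ of type $X$ on $\cL\otimes k_v$ with section $\xi|_{\Gal_v}$. Then $\cL$ has a grading of type $X$ with section $\xi$ that is conjugate to $\Gamma_v$ under $\bG(k_v)$ for every real $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a continuous splitting $\eta:\Gal_F\to E_\xi/H'$, and let $E_\eta$ be the preimage in $E_\xi$ of its image. Then $Y'=\cS/E_\eta$ is a homogeneous space over $F$ with stabilizer $H'$, and it maps to $Y_\xi$. So (a) follows from (F4).

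In case (b), each $\Gamma_v$ gives a local splitting $\eta_v$. Splittings modulo conjugation by $M$ form a torsor under $H^1(k,M_\xi)$. By (F3), we can choose $\eta$ so that it restricts to the class of $\eta_v$ at every real $v$. Then $\Gamma_v$ lifts to a point $y_v\in Y'(k_v)$, and (F4) gives a point $y\in Y'(k)$.

Let $\bH'$ be the stabilizer of $y$. The $\tilde\bG(k_v)$-orbit of $y_v$ corresponds to a class in $H^1(k_v,\bH')$ that dies in $\tilde\bG$. By (F5), these classes come from a class in $H^1(k,\bH')$, which also dies in $\tilde\bG$. It corresponds to an orbit in $Y'(k)$ that meets the orbit of each $y_v$.
\end{proof}

\subsection{Toral types}

Call $X$ \emph{toral} if $H$ contains a maximal torus of $\bG$. Every inner $\ZZ_n$-grading is toral. In this case $\tilde H$ is connected, so $M$ is a torus. Let $\iota:\bZ\to M_\xi$ be the natural map.

Identify $\cL\otimes\bar F$ with the scalar extension of the quasi-split inner form of $\cL$. The Galois action of the latter is a homomorphism $\Gal_F\to\cS/\bZ(\bar F)$, which we write $\sigma\mapsto\sigma_0$. Pulling back $\cS$ along it gives an extension of $\Gal_F$ by $\bZ(\bar F)$. Its class $t_\cL\in H^2(F,\bZ)$ is the \emph{Tits class} of $\cL$, up to a choice of sign.

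\begin{proposition}\label{pr:toral}
If $X$ is toral, then $c(\xi)=\iota_*t_\cL$ for every section $\xi$.
\end{proposition}

\begin{proof}
Choose a maximal torus $T$ of $H^\circ$ and a Borel subgroup of $H^\circ$ containing it. Each $\xi(\sigma)$ has a representative $e_\sigma\in E_\xi$ that normalizes this pair, and it is unique modulo the preimage of $T$. The actions of the $e_\sigma$ on the roots define a homomorphism $\Gal_F\to\Aut(\Phi)$ as in (F6). So we can change our identification by an inner automorphism in such a way that $\sigma_0$ normalizes $T$ and acts on the roots as $e_\sigma$ does. Then $\sigma_0$ and $e_\sigma$ differ by an element of $T$. Hence $E_\xi$ contains the extension that defines $t_\cL$.
\end{proof}

\section{The Hasse principle}\label{se:HP}

\begin{theorem}\label{th:HP}
Let $\cL$ be a central simple Lie algebra over a number field $k$. Let $G$ be an abelian group whose finite subgroups are cyclic. If $\cL$ is of type ${}^2A_r$ with $r$ odd, assume that $G$ has no element of order $4$. Let $X$ be a rational type of $G$-gradings such that, for every place $v$, the algebra $\cL\otimes k_v$ has a grading $\Gamma_v$ of type $X$. Then $\cL$ has a grading of type $X$. It can be chosen conjugate to $\Gamma_v$ under $\bG(k_v)$ at every real place.
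\end{theorem}

The support generates a subgroup $\ZZ^a\times\ZZ_m$ of $G$. For a large odd prime $p$ not dividing $m$, there is a homomorphism from this subgroup to $\ZZ_p\times\ZZ_m$ that is injective on the support. It identifies $X$, together with its Galois action, with a type of $\ZZ_{pm}$-gradings. So we may assume that $G=\ZZ_n$, and that $4\nmid n$ if $\cL$ is of type ${}^2A_r$ with $r$ odd.

Let $(\cD,s)$ be the Kac diagram of $X$, and let $\xi_v$ be the section of $\Gamma_v$. Let $K$ be the smallest extension of $k$ over which $\cL$ becomes an inner form. Fix a finite set of places $S$ that contains the infinite places, the places above $2$, those that ramify in $K$, and those at which $t_\cL$ is nonzero. Outside $S$ the algebra $\cL$ is quasi-split. By Theorem \ref{th:crit} and (F1), it suffices to find a section $\xi$ such that
\begin{equation}\label{eq:goal}
\begin{gathered}
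\xi\text{ restricts to }\xi_v\text{ at the real places,}\\
c(\xi)\text{ vanishes at the finite places, and }\Sha^1(k,\widehat{M}_\xi)=0.
\end{gathered}
\end{equation}
By Lemma \ref{lem:stab}, $\pi$ is abelian, and the map $\bar E\to\Sigma\times\Gal_k$ is injective. We denote the composite of $\xi$ with the projection to $\Sigma$ again by $\xi$.

\subsection{Inner gradings}

Let $e=1$. A weight $m$ of $\tilde\bG$ is determined by the integers $m_i=\langle m,\alpha_i^\vee\rangle$, $i\in I$, which are subject only to $\sum a_i^\vee m_i=0$. It is a character of $\tilde H$ if and only if $m_j=0$ for all $j\in J$. Therefore
\begin{equation}\label{eq:N}
\widehat{M}_\xi=N:=\Big\{m\in\ZZ^{I'}\Bigm|\sum a_i^\vee m_i=0\Big\},
\end{equation}
with $\Gal_k$ permuting the coordinates through $\xi$. For a subgroup $\Delta\subseteq\Sigma$, let $g(\Delta)$ be the greatest common divisor of the numbers $a_i^\vee\,|\Delta i|$, $i\in I'$, where $\Delta i$ is the orbit of $i$. If $\Delta'\subseteq\Delta$, then $g(\Delta')$ divides $g(\Delta)$, which in turn divides $[\Delta:\Delta']\,g(\Delta')$.

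\begin{lemma}\label{lem:sha}
Put $\Delta=\xi(\Gal_k)$ and $\Delta_v=\xi(\Gal_v)$. Suppose that, for each prime $p$, there is a place $v$ such that $g(\Delta_v)$ and $g(\Delta)$ have the same $p$-part. Then $\Sha^1(k,N)=0$. The condition at $p$ holds if the Sylow $p$-subgroups of $\Delta$ are cyclic.
\end{lemma}

\begin{proof}
Let $d=g(1)$. The exact sequence $0\to N\to\ZZ^{I'}\to d\ZZ\to0$ gives $H^1(k,N)=d\ZZ/g(\Delta)\ZZ$, because $H^1$ of a permutation lattice vanishes. Restriction to $\Gal_v$ is the projection onto $d\ZZ/g(\Delta_v)\ZZ$. This proves the first assertion. A cyclic Sylow subgroup is a decomposition group, by Chebotarev's theorem, and this proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:HP} for inner gradings]
By Proposition \ref{pr:toral}, $c(\xi)$ vanishes outside $S$ for every section $\xi$.

\emph{Case 1: $\cL$ is of type ${}^1A_r$.} Here $\pi$ is cyclic and $\bar E=\pi\times\Gal_k$. By Wang's theorem \cite[Chapter X, \S2]{AT}, there is a cyclic extension of $k$ with any admissible local degrees at finitely many places, whose degree is their least common multiple. So there is $\xi:\Gal_k\to\pi$ that is surjective on $\Gal_v$ for all finite $v\in S$ and has the same order as $\xi_v$ at the real places. At the real places it then equals $\xi_v$.

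Let $v\in S$ be finite. Since $c(\xi_v)=0$, the class $t_\cL$ is killed at $v$ by every element of $N$ fixed by $\xi_v$. In particular it is killed by $N^\pi$. So $c(\xi)$ vanishes at $v$, by (F1). Lemma \ref{lem:sha} now gives \eqref{eq:goal}.

\emph{Case 2: all other types.} In type ${}^2A_r$, the group $\pi$ acts freely on $I$ by rotations that preserve $s$. So $|\pi|$ divides both $r+1$ and $n$, and hence $4\nmid|\pi|$. Thus, in all types, each primary component of $\pi$ is cyclic of odd order or is one of $1$, $\ZZ_2$, $\ZZ_4$, $\ZZ_2^2$. The automorphism group of the $p$-component therefore has cyclic Sylow $p$-subgroups.

By (F1) and (F2), applied to the primary components, $\Sha^2(k,\pi)=0$ and $H^1(k,\pi)$ surjects onto any finite product of local groups. The extension $\bar E$ splits at every place, so it splits. Moreover, its sections can be prescribed, up to conjugation, at finitely many places.

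Let $\Delta^*$ be the image of $\bar E$ in $\Sigma$. Then $\Delta^*\cap\Omega=\pi$, and $\bar E$ is the fiber product of $\Delta^*$ and $\Gal_k$ over $\Delta^*/\pi=\Gal(K/k)$. Let $P$ be a Sylow $2$-subgroup of $\Delta^*$. Either $|P|\le4$, or $\cL$ is of series $D$ and $P$ is dihedral of order $8$. In the first case put $P'=P$. In the second case let $P'$ be the cyclic subgroup of order $4$, which has the same orbits on $I$ as $P$. In both cases $g(P')$ has the same $2$-part as $g(\Delta^*)$.

We claim that there are a place $w\notin S$ and a section over $\Gal_w$ with image $P'$. If $P'=\langle x\rangle$, take $w$ whose Frobenius in $\Gal(K/k)$ is the image of $x$, and use the unramified homomorphism that sends the Frobenius to $x$. Otherwise $P'\cong\ZZ_2^2$. Since $4\nmid[K:k]$, we can write $P'=\langle z,x\rangle$ with $z\in\pi$. Take $w$ as before, and use the biquadratic extension of $k_w$, sending the generator of inertia to $z$ and a Frobenius to $x$.

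Now choose $\xi$ that agrees with $\xi_v$ for $v\in S$ and with this section at $w$. Then $c(\xi)$ vanishes at every place. The group $\Delta=\xi(\Gal_k)$ lies in $\Delta^*$ and contains a conjugate of $P'$ as a decomposition group. So the condition of Lemma \ref{lem:sha} holds for $p=2$. It holds for odd $p$ because the odd Sylow subgroups of $\Aut(\cD)$ are cyclic. This gives \eqref{eq:goal}.
\end{proof}

\subsection{Outer gradings}

Let $e>1$, and let $\theta$ generate the image of $\mu_n$ in $\Out(\cL)$. Since $\tilde H=\tilde H^\circ\bZ$, a character in $\widehat M$ is determined by its restrictions to $\tilde H^\circ$ and to $\bZ$. The Galois group acts on the first restriction through $\xi:\Gal_k\to\Aut(\cD)$, and on the second through $\Gal(K/k)\subseteq\Out(\cL)$. If $e=2$, rationality of $X$ forces $\Gal(K/k)$ to centralize $\theta$. It is then contained in $\langle\theta\rangle$.

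\begin{lemma}\label{lem:outer}
We have $\Sha^1(k,\widehat{M}_\xi)=0$ for every section $\xi$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the image of $\Gal_k$ in $\Aut(\cD)\times\Out(\cL)$. If its Sylow subgroups are cyclic, we are done by (F2). This covers $e=3$, where $\Aut(\cD)=1$. Otherwise $\Delta=\langle a\rangle\times\langle b\rangle\cong\ZZ_2^2$, where $a$ acts trivially on $\widehat\bZ$ and $b$ acts trivially on the characters of $\tilde H^\circ$.

Let $f$ be a cocycle that is a coboundary on each cyclic subgroup. We may assume $f(b)=0$. Then
\[
f(a)=f(ab)=(a-1)m_1=(ab-1)m_2
\]
for some $m_1,m_2\in\widehat M$. Restricting to $\bZ$ gives $(b-1)m_2|_\bZ=0$, and so $bm_2=m_2$. Hence $f$ is the coboundary of $m_2$.
\end{proof}

\begin{lemma}\label{lem:spin}
Let $\cL$ be split of type $D_{l+1}$ over a field $F$, let $e=2$, and let $\xi$ be a section. Suppose that $m\in\widehat{M}_\xi$ is Galois-invariant and that $m|_\bZ$ is not fixed by $\theta$. Then $m_*c(\xi)=0$.
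\end{lemma}

\begin{proof}
Let $T_H$ be a maximal torus of $\tilde H^\circ$, and let $T$ be its centralizer in $\tilde\bG$. Then $T$ is a maximal torus and $T_H=T^\theta$. A regular cocharacter of $T_H$ defines a $\theta$-stable Borel subgroup containing $T$. Choose it so that $\nu=m|_{T_H}$ is dominant.

Let $\omega_1,\dots,\omega_{l+1}$ be the fundamental weights, numbered so that $\theta$ interchanges the last two. Then $\nu$ is the restriction of $\sum_{i\le l}\nu_i\omega_i$ for some integers $\nu_i\ge0$. The hypothesis on $m|_\bZ$ means that $\nu_l$ is odd. The two weights
\[
\sum_{i\le l}\nu_i\omega_i\qquad\text{and}\qquad\sum_{i\le l}\nu_i\omega_i-\omega_l+\omega_{l+1}
\]
are therefore dominant, and both restrict to $\nu$. Their central characters are the two characters of $\bZ$ that agree with $\nu$ on $\bZ\cap T_H$. Let $\lambda$ be the one whose central character is $m|_\bZ$.

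In the simple module of highest weight $\lambda$, the $\nu$-weight space of $T_H$ is the highest weight line. This line generates a simple $\tilde H^\circ$-module of highest weight $\nu$, which is one-dimensional because $\nu$ extends to a character. So the $m$-eigenspace of $\tilde H$ is exactly this line. As $\cL$ is split, $\cS$ acts semilinearly on the module. As $m$ is invariant, $E_\xi$ preserves the line. Evaluating a factor set of $E_\xi$ on a nonzero vector of the line exhibits $m_*c(\xi)$ as a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:HP} for outer gradings]
If $\pi=1$, there is only one section, and Lemma \ref{lem:outer} gives \eqref{eq:goal}. So let $|\pi|=2$. Then $e=2$, the diagram is $A_{2l-1}^{(2)}$ or $D_{l+1}^{(2)}$, and $\bar E=\pi\times\Gal_k$. Sections are quadratic characters.

The spaces $Y_\xi$ are the quadratic twists of a single double cover of $X$, and they are geometrically homogeneous under $\tilde\bG$. Enlarge $S$ so that this cover has good reduction outside $S$. By Lang's theorem and Hensel's lemma, $Y_\xi(k_v)\ne\emptyset$ whenever $v\notin S$ and $\xi$ is unramified at $v$.

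By Dirichlet's theorem for ray classes, there are a place $w\notin S$ and an element of $k^\times$ that has prescribed square classes at the places of $S$, has valuation $1$ at $w$, and is a unit elsewhere. This gives a section $\xi$ that agrees with $\xi_v$ on $S$, is ramified at $w$, and is unramified at all other places. So $c(\xi)$ vanishes at every place except possibly $w$. In view of Lemma \ref{lem:outer}, it remains to treat $w$.

By (F1), we must show that $m_*c(\xi)$ vanishes at $w$ for each $m\in\widehat M$ fixed by $\Gal_w$. If $m$ is fixed by all of $\Gal_k$, this follows from the reciprocity law in $\Br(k)$. Since $\xi$ is ramified at $w$ and $K$ is not, every such $m$ is fixed by the factor $\Aut(\cD)$. So $m$ is fixed by $\Gal_k$ unless $K\ne k$, the place $w$ splits in $K$, and $m|_\bZ$ is moved by $\theta$. In that case $\cL\otimes k_w$ is split. For the diagram $D_{l+1}^{(2)}$, Lemma \ref{lem:spin} finishes the proof.

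The remaining case is type ${}^2A_{2l-1}$, where $n=2n'$ with $n'$ odd. Here we show that the split algebra $\mathfrak{sl}(V)$ over $k_w$ has gradings of type $X$ with every section. Over the algebraic closure, the $\ZZ_2$-part of the grading is given by a symmetric or skew-symmetric form on $V$. The $\ZZ_{n'}$-part comes from a grading $V=\bigoplus V_i$ in which $V_i$ is dual to $V_{-i}$. The group $H$ consists of the similitudes that preserve all $V_i$, modulo scalars. As $\pi\ne1$, the form is symmetric and $\pi=\mathrm{O}(V_0)/\mathrm{SO}(V_0)$.

These data can be chosen over $k_w$, with any quadratic form on $V_0$. The resulting grading is of type $X$, because $\Gamma_0$ is preserved by an outer automorphism. Varying the discriminant of $V_0$ changes the section by an arbitrary element of $H^1(k_w,\pi)$. Hence $c(\xi)$ vanishes at $w$.
\end{proof}

\subsection{Explicit consequences}

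At a finite place, local duality lets us view $t_\cL$ as a homomorphism $t_v$ from the $\Gal_v$-invariants of $\widehat\bZ$ to $\QQ/\ZZ$. For $m$ in the lattice $N$ of \eqref{eq:N}, let $\bar m\in\widehat\bZ$ be the class of $\sum_{i\ne0}m_i\omega_i$.

\begin{corollary}\label{cor:explicit}
Let $\cL$ be an inner form over a number field, and let $X$ be a type of inner $\ZZ_n$-gradings. Then $\cL$ has a grading of type $X$ if and only if it has one at every real place and
\[
t_v(\bar m)=0\qquad\text{for all finite }v\text{ and all }m\in N^{\pi}.
\]
For $G_2$, $F_4$ and $E_8$ only the real conditions remain.
\end{corollary}

\begin{proof}
By Theorem \ref{th:crit}, Proposition \ref{pr:toral} and (F1), a grading exists at a finite place $v$ if and only if $t_v$ kills the invariants of $N$ under some homomorphism $\Gal_v\to\pi$. A surjective homomorphism exists, because $\pi$ is cyclic or equal to $\ZZ_2^2$, and it imposes the weakest condition. Now apply Theorem \ref{th:HP}.
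\end{proof}

\begin{remark}
Take $\cL=\mathfrak{sl}_1(D)$, where $D$ is a central division algebra of degree $n$, and take $s=(1,\dots,1)$. Then $N^\pi=0$. A grading of this type is a presentation of $D$ as a cyclic algebra, and the real conditions are easily seen to hold. So Corollary \ref{cor:explicit} contains the cyclicity theorem.

For a different example, let $X$ be the $\ZZ_3$-grading of $E_7$ with $\cL_0\cong\mathfrak{gl}_7$. Here $\pi=1$, and $N$ is generated by the weight $\omega_2$, which is nontrivial on $\bZ$. So this type occurs only if $t_v=0$ at all finite places.
\end{remark}

\section{Failure of the Hasse principle}\label{se:counter}

\begin{theorem}\label{th:counter}
There are a Lie algebra $\cL$ of type ${}^2A_{31}$ over $k=\QQ(\sqrt{-1})$ and a rational type $X$ of inner $\ZZ_8$-gradings such that every completion of $\cL$ has a grading of type $X$, but $\cL$ has none.
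\end{theorem}

\begin{proof}
\emph{The algebra.} Let $K=k(\sqrt{17})$. The place of $k$ above $2$ splits in $K$. For the quasi-split group of type ${}^2A_{31}$ split by $K$, we have $\widehat\bZ=\ZZ_{32}$, with $\Gal(K/k)$ acting by $-1$. The invariants are $\{0,16\}$.

Fix a finite place $v$ that splits in $K$. Put $t_v(c)=c/8$, and $t_u=0$ for $u\ne v$. Since $t_v(16)=0$, the Poitou--Tate sequence shows that these classes come from a class $t\in H^2(k,\bZ)$. As $k$ is totally imaginary, $t$ is the Tits class of an inner twist $\cL$ of the quasi-split algebra \cite[Theorem 6.20]{PR}.

\emph{The type.} Write $I=\ZZ_{32}$. Put $s_i=1$ for $i\equiv\pm1\pmod8$ and $s_i=0$ otherwise, so that $n=8$. The group $\Sigma$ consists of the maps $i\mapsto\varepsilon i+8j$ with $\varepsilon=\pm1$. It is dihedral of order $8$ and acts simply transitively on $I'$. The subgroup $\pi\cong\ZZ_4$ is given by $\varepsilon=1$. Since $\Sigma$ maps onto $\Out(\cL)$, the Kac diagram determines a single type $X$, which is therefore rational.

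For $\nu\in\ZZ^{I'}$, write $|\nu|=\sum\nu_i$ and $\bar\nu=\sum i\nu_i\in\ZZ_{32}$. Then $N=\{\nu\mid|\nu|=0\}$, and the restriction of $\nu\in N$ to $\bZ$ is $\bar\nu$. Let $\nu_\pm$ be the indicator function of the nodes congruent to $\pm1$ modulo $8$. We have $\bar\nu_+=20$ and $\bar\nu_-=12$.

\emph{Local existence.} Sections exist, since $\Sigma$ contains the involution $i\mapsto-i$. At a finite place $u\ne v$, every section has trivial obstruction, because $t_u=0$. At $v$, take a section with image $\pi$. The lattice $N^\pi$ is generated by $\nu_+-\nu_-$, and $t_v(20-12)=0$. So gradings of type $X$ exist at all places, by Theorem \ref{th:crit} and Proposition \ref{pr:toral}.

\emph{Global nonexistence.} Suppose that $c(\xi)=\iota_*t=0$ for some section $\xi$. Let $P$ be the torus with character lattice $\ZZ^{I'}$, on which $\Gal_k$ acts through $\xi$. It maps onto $M_\xi$. Let $Q$ be the fiber product of $\bZ$ and $P$ over $M_\xi$. The exact sequence
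\[
1\longrightarrow Q\longrightarrow\bZ\times P\longrightarrow M_\xi\longrightarrow1
\]
shows that there is a class $t'\in H^2(k,Q)$ that maps to $t$ in $\bZ$ and to $0$ in $P$.

The map $(c,\nu)\mapsto(|\nu|,c+\bar\nu)$ on $\widehat\bZ\oplus\ZZ^{I'}$ identifies $\widehat Q$ with $\ZZ\oplus\ZZ_{32}$. The element $i\mapsto\varepsilon i+8j$ of $\Sigma$ acts on it by $(h,c)\mapsto(h,\varepsilon c+8jh)$. So the character $(4,0)$ is invariant, and it sends $t'$ to a class $\beta\in\Br(k)$.

Let $u$ be a finite place. We claim that $\xi(\Gal_u)\ne\Sigma$. If $u$ lies above $2$, then $\xi(\Gal_u)\subseteq\pi$, because $u$ splits in $K$. Otherwise $\xi$ is tamely ramified at $u$. The Frobenius raises tame inertia to a power congruent to $1$ modulo $4$, because $\sqrt{-1}\in k$. As $\Sigma$ has exponent $4$, the group $\xi(\Gal_u)$ is abelian. This proves the claim.

It follows that some $\nu\in\ZZ^{I'}$ with $|\nu|=4$ is fixed by $\Gal_u$. This character of $Q$ kills $t'$ at $u$, and it equals $(4,0)+(0,\bar\nu)$. Hence
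\[
\mathrm{inv}_u\beta=-t_u(\bar\nu).
\]
This is $0$ for $u\ne v$. For $u=v$ we can take $\nu=\nu_+$, which gives $-20/8=1/2$ in $\QQ/\ZZ$. This contradicts the reciprocity law.
\end{proof}

\begin{remark}\label{rem:noncyclic}
For noncyclic groups the principle fails even for inner forms, as a consequence of Wang's counterexample to Grunwald's theorem \cite{Wa}. Let $G=\ZZ_8\times\ZZ_8$. Let $D$ be the division algebra over $\QQ$ with invariants $1/64$ at $2$ and $-1/64$ at $17$. Let $X$ be the type of the grading on $\mathfrak{sl}_{64}$ given by $\deg E_{gh}=g-h$, for $g,h\in G$. A grading of type $X$ on $\mathfrak{sl}_1(D)$ exists if and only if $D$ is a crossed product for $G$, that is, $D$ is split by a $G$-Galois algebra.

This holds at every place, since $\QQ_2^\times$ and $\QQ_{17}^\times$ both map onto $G$. A global $G$-Galois algebra splitting $D$ would have a reciprocity map that is surjective on $\QQ_2^\times$. This map kills $16$, which is an eighth power at all other places. But $\QQ_2^\times/\langle16\rangle\QQ_2^{\times8}\cong\ZZ_4\times\ZZ_8\times\ZZ_2$ does not map onto $G$.
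\end{remark}

\end{document}
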